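# A short proof of semistability for complex balanced systems with arbitrary delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipták, Hangos, Pituk and Szederkényi proved that every positive complex balanced equilibrium of a mass-action system with constant delays is semistable. We prove this in about a page, from one integral estimate. The proof needs no invariance principle, no compatibility classes, no uniqueness theorem for equilibria, and no result of reaction network theory. As a supplement, we show that the same estimate gives exponential convergence.

## 1. The theorem

Consider finitely many reactions $y_k\to y_k'$ between complexes $y_k,y_k'\in\mathbb Z_{\ge0}^N$, with rate constants $\kappa_k>0$ and delays $\tau_k\ge0$. Writing $x^y=\prod_i x_i^{y_i}$, the delayed mass-action system is

$$
\dot x(t)=\sum_k\kappa_k\big[x(t-\tau_k)^{y_k}\,y_k'-x(t)^{y_k}\,y_k\big],\qquad t\ge0. \tag{1}
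$$

Put $\tau=\max_k\tau_k$ and $x_t(s)=x(t+s)$ for $-\tau\le s\le0$. The initial function $x_0=\theta$ is continuous. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the supremum norm on $[-\tau,0]$, and we identify vectors with constant functions. Quotients, logarithms and square roots of vectors are taken coordinatewise.

A vector $p\in(0,\infty)^N$ is **complex balanced** if, for every complex $\eta$,

$$
\sum_{k:\,y_k=\eta}\kappa_kp^{y_k}=\sum_{k:\,y_k'=\eta}\kappa_kp^{y_k}.
$$

Equivalently, for every scalar- or vector-valued function $f$ on the complexes,

$$
\sum_k\kappa_kp^{y_k}f(y_k)=\sum_k\kappa_kp^{y_k}f(y_k'). \tag{2}
$$

Indeed, the definition is (2) for indicator functions, and (2) is linear in $f$. Taking $f(y)=y$ shows that such a $p$ is an equilibrium of (1).

An equilibrium $p$ is **Lyapunov stable** if for every $\varepsilon>0$ there is $\delta>0$ such that each solution with $\|\theta-p\|\le\delta$ exists and satisfies $\|x_t-p\|\le\varepsilon$ for all $t\ge0$. It is **semistable** if, in addition, each solution with $\|\theta-p\|$ sufficiently small converges to a Lyapunov stable equilibrium.

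**Theorem** ([1, Theorem 3]). *For arbitrary delays $\tau_k\ge0$, every positive complex balanced equilibrium of (1) is semistable.*

## 2. Previous work and what is new

The undelayed theory is due to Horn and Jackson [2]. The Theorem was proved in [1] with a logarithmic Lyapunov–Krasovskii functional and LaSalle's invariance principle. Later work treats distributed delays [3], a delayed deficiency zero theorem [4], persistence [5] and non-mass-action kinetics [6]. (For [3] and [4] I rely on the account in [6].)

The proof in [1] is the simplest earlier proof that I know. The paper [5] takes its result as an input. The paper [6] follows the same scheme and refers to [1] for the analysis of the largest invariant set.

**The contribution here is a simpler proof of the full Theorem.** We keep the functional of [1], but first use complex balance to rewrite (1) as

$$
\dot x=\sum_k w_k(a_k-b_k)\,y_k',
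$$

where the differences $a_k-b_k$ are exactly the quantities that the dissipation controls. This shortens the Lyapunov computation and gives $\dot x\in L^2$ at once. The histories $x_t$ therefore become nearly constant, and convergence reduces to a question in $\mathbb R^N$.

| Ingredient of the proof in [1] | Here |
|---|---|
| Description of all positive equilibria, quoted from the undelayed theory | Replaced by one substitution in (2) |
| Conserved functionals and invariant classes (Theorem 2 there) | Not needed |
| Uniqueness of the equilibrium in a class (Theorem 4 there) | Not needed |
| LaSalle's principle in function space, and the largest invariant set | Cauchy–Schwarz, and a convergent subsequence in $\mathbb R^N$ |
| Two scalar inequalities, one proved in an appendix | One inequality with a one-line proof |
| About a dozen displayed lines to bound the derivative of the functional | Two lines |

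Several general ideas are borrowed. Inequality (3) below is the classical comparison of relative entropy with Hellinger distance. Writing the dissipation as a sum of relative entropies is familiar without delays [7]. Deducing convergence from integral bounds is standard in control theory [8], as is the observation that a Lyapunov stable limit point must be the limit [9].

Section 4, which the proof of the Theorem does not use, adds an exponential rate. No rate is given in [1], and I have not seen one stated for the delayed system.

## 3. Proof of the Theorem

Beyond calculus, we use only basic existence, uniqueness and continuation for delay equations [10, Chapter 2]. A positive initial function determines a unique solution, which exists and is positive on a maximal interval $[-\tau,T)$ with $T>0$. If the solution stays in a compact subset of $(0,\infty)^N$ on that interval, then $T=\infty$.

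Let $h(s)=s\ln s-s+1$. For $a,b>0$ we have $\ln(a/b)=-2\ln\sqrt{b/a}\ge2-2\sqrt{b/a}$, and so

$$
h(a)-h(b)-(a-b)\ln b\;=\;a\ln\frac ab-a+b\;\ge\;(\sqrt a-\sqrt b)^2. \tag{3}
$$

Taking $b=1$ gives $h(a)\ge(\sqrt a-1)^2$.

### Step 1. The estimate

Let $p$ be any positive complex balanced equilibrium, and let $x$ be the solution with positive initial function $\theta$. For $0\le t<T$, put

$$
w_k=\kappa_kp^{y_k},\qquad u=x/p,\qquad a_k(t)=u(t-\tau_k)^{y_k},\qquad b_k(t)=u(t)^{y_k'}.
$$

By (2) with $f(y)=u(t)^y\,y$, equation (1) becomes

$$
\dot x=\sum_kw_k(a_k-b_k)\,y_k'. \tag{4}
$$

Define

$$
V_p(x_t)=\sum_ip_i\,h(u_i(t))+\sum_kw_k\int_{t-\tau_k}^th\big(u(s)^{y_k}\big)\,ds,
\qquad
D=\sum_kw_k\big(\sqrt{a_k}-\sqrt{b_k}\big)^2 .
$$

Since $h'=\ln$,

$$
\begin{aligned}
\frac d{dt}V_p(x_t)&=\dot x\cdot\ln u+\sum_kw_k\big[h(u^{y_k})-h(a_k)\big]\\
&=\sum_kw_k\big[(a_k-b_k)\ln b_k+h(b_k)-h(a_k)\big]\;\le\;-D.
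\end{aligned}
$$

The second equality uses (4) with $y_k'\cdot\ln u=\ln b_k$, and (2) with $f(y)=h(u(t)^y)$. The inequality is (3). Integrating, and using $h(a)\ge(\sqrt a-1)^2\ge0$ to bound $V_p(x_t)$ from below, we obtain

$$
\big|\sqrt{x(t)}-\sqrt p\,\big|^2+\int_0^tD(s)\,ds\;\le\;V_p(\theta),\qquad 0\le t<T. \tag{5}
$$

The first term gives stability, and the second gives convergence.

### Step 2. Stability

For $0<\varepsilon<\min_i\sqrt{p_i}$, the sets

$$
K_\varepsilon=\{\xi\in[0,\infty)^N:|\sqrt\xi-\sqrt p\,|\le\varepsilon\}
$$

are compact neighbourhoods of $p$ in $(0,\infty)^N$, and they shrink to $p$ as $\varepsilon\to0$. The functional $V_p$ is continuous and $V_p(p)=0$. So there is $\delta>0$ such that every $\theta$ with $\|\theta-p\|\le\delta$ takes values in $K_\varepsilon$ and has $V_p(\theta)\le\varepsilon^2$. By (5) the solution stays in $K_\varepsilon$, and hence $T=\infty$.

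Thus *every positive complex balanced equilibrium is Lyapunov stable.*

### Step 3. Convergence

Fix one such pair $\varepsilon,\delta$, and let $\|\theta-p\|\le\delta$. By (5), $\int_0^\infty D<\infty$. Since $K_\varepsilon$ is compact, there are times $t_n\to\infty$ with

$$
D(t_n)\to0,\qquad x(t_n)\to q\in K_\varepsilon .
$$

The functions $a_k,b_k$ are bounded, and $a_k-b_k=(\sqrt{a_k}+\sqrt{b_k})(\sqrt{a_k}-\sqrt{b_k})$. So (4) gives $|\dot x|^2\le CD$ for a constant $C$. By Cauchy–Schwarz, for $t\ge\tau$,

$$
\|x_t-x(t)\|^2\le\tau\int_{t-\tau}^t|\dot x|^2\le C\tau\int_{t-\tau}^tD. \tag{6}
$$

The right side tends to $0$, so $\|x_{t_n}-q\|\to0$. Now $D(t_n)\to0$ yields

$$
(q/p)^{y_k}=(q/p)^{y_k'}\qquad\text{for all }k. \tag{7}
$$

For any $f$, apply (2) to the function $y\mapsto(q/p)^yf(y)$. By (7), the result reads

$$
\sum_k\kappa_kq^{y_k}f(y_k)=\sum_k\kappa_kq^{y_k}f(y_k').
$$

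So $q$ is a positive complex balanced equilibrium, and it is Lyapunov stable by Step 2. Since (1) is autonomous and $\|x_{t_n}-q\|\to0$, stability of $q$ forces $x(t)\to q$. This proves the Theorem. $\blacksquare$

## 4. Two supplements

Keep $p,\varepsilon,\delta$ as in Step 3, and let $q$ be the limit of the solution with initial function $\theta$. Put $S=\operatorname{span}\{y_k'-y_k\}$.

### Exponential convergence

**Proposition.** *There are $C,\lambda>0$ such that, whenever $\|\theta-p\|\le\delta$,*

$$
|x(t)-q|\le C\,\|\theta-p\|\,e^{-\lambda t}\qquad(t\ge0).
$$

*Proof.* Below, $C$ denotes positive constants that depend only on the system, $p$ and $\varepsilon$. Let $R(t)=\int_t^\infty D$.

Fix $t\ge\tau$. Write $\ln u(t)=v+z$ with $v\in S^\perp$ and $z\in S$, and define $r$ by $\ln(r/p)=v$. As $x(t)\in K_\varepsilon$, the point $r$ lies in a fixed compact subset of $(0,\infty)^N$. It satisfies (7) in place of $q$, so it is complex balanced.

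Replacing $p$ by $r$ changes neither of the functions

$$
w_ka_k=\kappa_k\,x(\cdot-\tau_k)^{y_k},\qquad w_kb_k=\kappa_k\,p^{y_k-y_k'}x^{y_k'},
$$

and hence does not change $D$. Apply (5) with equilibrium $r$ and initial function $x_t$. Since $h(s)\le(s-1)^2$, we get

$$
R(t)\le V_r(x_t)\le C\|x_t-r\|^2. \tag{8}
$$

Next,

$$
(y_k'-y_k)\cdot z=(y_k'-y_k)\cdot\ln u(t)=\ln\frac{b_k(t)}{a_k(t)}+y_k\cdot\ln\frac{x(t-\tau_k)}{x(t)} .
$$

The vectors $y_k'-y_k$ span $S$, so $|z|^2\le C\sum_k((y_k'-y_k)\cdot z)^2$. Also $z=\ln(x(t)/r)$, and $\ln$ and $\exp$ are Lipschitz on the compact ranges involved. Therefore

$$
|x(t)-r|^2\le C|z|^2\le C\big(D(t)+\|x_t-x(t)\|^2\big).
$$

Together with (6) and (8), this gives

$$
R(t)\le C\Big(D(t)+\int_{t-\tau}^tD\Big)\qquad(t\ge\tau).
$$

Put $L=\tau+1$. For $s\ge0$, integrate this inequality over $t\in[s+\tau,s+L]$. Since $R$ is nonincreasing,

$$
R(s+L)\le C\int_s^{s+L}D=C\big(R(s)-R(s+L)\big).
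$$

Thus $R(s+L)\le\frac{C}{1+C}R(s)$. Moreover $R(0)\le V_p(\theta)\le C\|\theta-p\|^2$. Hence $R(t)\le C\|\theta-p\|^2e^{-2\lambda t}$ for some $\lambda>0$ independent of $\theta$. Finally, by $|\dot x|^2\le CD$ and Cauchy–Schwarz,

$$
|x(t)-q|\le\sum_{j\ge0}\int_{t+j}^{t+j+1}|\dot x|\le C\sum_{j\ge0}R(t+j)^{1/2}\le C\|\theta-p\|e^{-\lambda t}.\qquad\blacksquare
$$

### Stability relative to a compatibility class

For completeness we recover the corollary [1, Theorem 5], using the computations of that paper. Put

$$
m(\psi)=\psi(0)+\sum_k\kappa_k\Big(\int_{-\tau_k}^0\psi(s)^{y_k}\,ds\Big)y_k .
$$

The compatibility class of $p$ consists of the nonnegative $\theta$ with $m(\theta)-m(p)\in S$.

**Corollary.** *The equilibrium $p$ is locally asymptotically stable, and in fact locally exponentially stable, relative to its compatibility class.*

*Proof.* Let $\theta$ lie in the class, with $\|\theta-p\|\le\delta$. By (1),

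$$
\frac d{dt}m(x_t)=\sum_k\kappa_kx(t-\tau_k)^{y_k}(y_k'-y_k)\in S,
$$

so $m(q)-m(p)\in S$. By (7), $\ln(q/p)\in S^\perp$. Taking the inner product of these two vectors gives

$$
0=\sum_i(q_i-p_i)\ln\frac{q_i}{p_i}+\sum_k\kappa_k\tau_k\,(q^{y_k}-p^{y_k})\ln\frac{q^{y_k}}{p^{y_k}} .
$$

Every term is nonnegative, so $q=p$. The Theorem and the Proposition now give the claim. $\blacksquare$
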